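\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\cY{\mathcal{Y}}\def\cC{\mathcal{C}}\def\cE{\mathcal{E}}\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}\def\cX{\mathcal{X}}\def\cZ{\mathcal{Z}}\def\cG{\mathcal{G}}
\def\A{\mathbf{A}}\def\B{\mathbf{B}}\def\C{\mathbf{C}}\def\F{\mathbf{F}}\def\G{\mathbf{G}}
\def\I{\mathbf{I}}\def\J{\mathbf{J}}\def\M{\mathbf{M}}\def\bO{\mathbf{O}}\def\bP{\mathbf{P}}
\def\R{\mathbf{R}}\def\bS{\mathbf{S}}\def\U{\mathbf{U}}\def\V{\mathbf{V}}\def\W{\mathbf{W}}
\def\X{\mathbf{X}}\def\Z{\mathbf{Z}}
\def\f{\mathbf{f}}\def\e{\mathbf{e}}\def\m{\mathbf{m}}\def\x{\mathbf{x}}
\def\ba{\mathbf{a}}\def\bv{\mathbf{v}}\def\bn{\mathbf{n}}
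\def\wh#1{\widehat{#1}}\def\wt#1{\widetilde{#1}}
\def\dmk{d_{\text{-}k}}\def\Amk{\A_{\text{-}k}}
\def\mat{\mathrm{mat}}\def\vc{\mathrm{vec}}\def\col{\mathrm{col}}
\def\diag{\mathrm{diag}}\def\off{\mathrm{off}}\def\pen{\mathrm{pen}}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\TT{\mathbb{T}}\def\CC{\mathbb{C}}

\title{Optimal Tensor Time Series Imputation under General Missing Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study imputation in a Tucker factor model for a time series of $T$ tensors of size $d_1\times\cdots\times d_K$. The missing pattern is general, provided that each period is informative about its factors and that two entries on a common fibre are jointly observed in at least a fraction $1-\eta$ of the periods. With $d=d_1\cdots d_K$, the complete data rate for the mean squared error is $\rho=1/d+\sum_k d_k/(Td)$, whereas the best known rate with missing data contains the further terms $1/T$ and $\max_k d_k^{-2}$. We determine the minimax rate, which has a sharp threshold at $\eta^*=2/(r_{\max}+1)$, where $r_{\max}$ is the largest dimension of the core tensor. For pervasive factors the rate is $\rho$ when $\eta<\eta^*$, and $\rho+1/T$ when $\eta\geq\eta^*$. Both rates are attained in polynomial time, under serially dependent noise with four moments. Below the threshold we find the minimax rate for all factor strengths, however weak, and we prove asymptotic normality of the imputed values for pervasive factors. The main tool is a determinantal inequality, which bounds the error on all entries by the error on the observed ones.
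\end{abstract}

\section{Introduction}\label{sec:intro}
Economic and financial data are often recorded as a time series of matrices or higher order tensors, and such records are rarely complete. A Tucker factor model is a natural device for filling the gaps, since a few loading matrices and one small core tensor per period determine the whole common component. With complete data, iterative projection estimates this model at fast rates \citep{Han,BHLT}. We ask how much of that accuracy survives an irregular missing pattern.

For vector panels, \cite{BaiNg} impute from fully observed blocks, \cite{XP} apply principal components to covariances computed from pairwise complete observations, and \cite{SuWang} analyse least squares. For tensors, optimal rates and entrywise inference are available when the observed entries are sampled at random \citep{XYZ,MaXia}. Random sampling also underlies the theory of \cite{HuangGu} for nonlinear factor models. \cite{BBK} treat multilayer panels under staggered adoption, and \cite{BT} adapt an EM algorithm for matrix factor models to missing data.

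To our knowledge, the best rates for tensor time series under general patterns are those of \cite{CL}. They assume that two entries on a fibre are jointly observed in at least $(1-\eta)T$ periods. For pervasive factors and constant $\eta>0$, their Corollary 1 gives the squared imputation error
\begin{equation}\label{eq:CL}
O_P\Big(\rho+\max_k\frac1{d_k^2}+\frac1T\Big),\qquad\text{where}\quad \rho:=\frac1d+\sum_{k=1}^K\frac{1}{T\dmk},\quad \dmk:=\frac d{d_k}.
\end{equation}
Up to a constant, $\rho$ is the number of parameters divided by the number of entries. The gap between $\rho$ and \eqref{eq:CL} can be large: if $T\asymp d_1\asymp\cdots\asymp d_K\asymp n$, they are of orders $n^{-K}$ and $n^{-1}$.

We show that the term $\max_kd_k^{-2}$ can always be removed, and that the term $1/T$ can be removed if and only if
\[
\eta<\eta^*:=\frac{2}{r_{\max}+1}.
\]
What matters is whether any $r_k+1$ entries on a mode-$k$ fibre are observed together often enough, where $r_k$ is the number of mode-$k$ factors. When they are, iterated re-imputation attains $\rho$, and the strengths of the factors do not enter this rate. Many familiar patterns have this property even when $\eta\geq\eta^*$. We also obtain asymptotic normality of the imputed values, which Remark 2 of \cite{CL} leaves out of reach of their estimator.

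Several ingredients come from earlier work. Our initial estimator applies the diagonal imputation of \cite{ZCW} to the covariance matrix of \cite{CL}. \cite{ZWS} improve a reweighted covariance estimator by iterative imputation for vector data with random missingness. Sets of $r+1$ observed entries are central to the algebraic theory of exact completion \citep{PBN,AAW}, and our Proposition \ref{prop:rsc} can be read as a quantitative result in that spirit. Expansions around a tangent space are standard in low rank tensor estimation; see \cite{LuoZhang}.

Section \ref{sec:not} fixes the notations. Section \ref{sec:proc} gives two examples and the imputation procedure. Section \ref{sec:theory} contains the assumptions, the rates, their optimality and the inferential result. All proofs are in the Appendix.

\section{Notations}\label{sec:not}
We write $[m]=\{1,\dots,m\}$, and use $\otimes$, $\circ$ and $\times_k$ for the Kronecker, Hadamard and mode-$k$ products. For a matrix $\X$, its transpose, Moore--Penrose inverse and column space are $\X'$, $\X^\dagger$ and $\col(\X)$. Its diagonal and off-diagonal parts are $\diag(\X)$ and $\off(\X)$, and $[\X]_r$ is its best rank $r$ approximation. Given matrices $\B_1,\dots,\B_K$, put $\B_\otimes=\B_K\otimes\cdots\otimes\B_1$, and let $\B_{\text{-}k}$ be the same product without $\B_k$.

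\textbf{Tensor-related notations}: A series $\cX_1,\dots,\cX_T$ of order-$K$ tensors is stacked into an \emph{array} $\cX$ of size $d_1\times\cdots\times d_K\times T$. With $\mat_k$ the mode-$k$ unfolding, let $\X_{(k)}=(\mat_k(\cX_1),\dots,\mat_k(\cX_T))$, and let $\X_{(0)}$ be the $T\times d$ matrix with rows $\vc(\cX_t)'$. The \emph{mode ranks} of $\cX$ are the ranks of $\X_{(1)},\dots,\X_{(K)}$. We abbreviate $\cX\times_1\B_1\cdots\times_K\B_K$ to $\B_\otimes\cX$.

\textbf{Norm notations}: $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ the Frobenius norm, and $\|\cdot\|_1$ the largest absolute column sum. The norm $\|\cX\|_\star$ is the largest inner product of $\cX$ with an outer product of unit vectors. It is at most the spectral norm of any unfolding of $\cX$.

The order $K\geq2$ and the ranks are fixed and known, and $\min(T,d_1,\dots,d_K)\to\infty$. We put $r_{\max}=\max_kr_k$, $d_{\max}=\max_kd_k$ and $N=T+d_1+\cdots+d_K$, so that $\rho=N/(Td)$.

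\section{Two Motivating Examples and the Imputation Procedure}\label{sec:proc}
\subsection{Example: blocks and mixed frequencies}\label{sec:ex1}
Suppose that some series stop being reported halfway through the sample, or that some indicators in a monthly data set are quarterly. A fixed fraction of the periods is then fully observed. Those periods reveal the loading spaces whatever the factors happen to be, and each contains $d$ observations. There is no reason to expect an error as large as $1/T$.

\subsection{Example: a rotating panel}\label{sec:ex2}
Let $K=2$ and $r_1=2$. Split the rows into three groups with a common loading inside each group, and leave out one group in each period, in rotation. Any two rows are jointly observed in a third of the periods. However, two factors can fit two groups exactly under any generic loadings. Only the distribution of the factors is informative about the loadings, and $T$ periods reveal that distribution to accuracy $T^{-1/2}$, however large $d$ is.

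\subsection{The model and the imputation procedure}
\textbf{The Model}: As in \cite{CL},
\begin{equation}\label{eq:model}
\cY_t=\cC_t+\cE_t,\qquad \cC_t=\cF_t\times_1\A_1\cdots\times_K\A_K,\qquad t\in[T],
\end{equation}
with loading matrices $\A_k\in\mathbb R^{d_k\times r_k}$. Let $\U_k$ be an orthonormal basis of $\col(\A_k)$ and $\bP_k=\U_k\U_k'$. Hats and tildes on $\U_k$ and $\bP_k$ are used in the same way. The binary array $\cM$ marks the observed entries, and $\M_t$ is the diagonal matrix with diagonal $\vc(\cM_t)$. For $I\subseteq[d_k]$ and $h\in[\dmk]$, define
\[
\psi_{k,I,h}:=\{t\in[T]:\mat_k(\cM_t)_{ih}=1\text{ for all }i\in I\},\qquad \psi_{k,ij,h}:=\psi_{k,\{i,j\},h}.
\]
\textbf{The Imputation Procedure}: We estimate $\cC$, and replace each missing entry of $\cY$ by the corresponding estimate.

\subsection{Estimation of the factor loading matrices and the core tensor series}
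For any array $\cX$, let $\bS_k(\cX)$ be the $d_k\times d_k$ matrix with entries
\[
\bS_k(\cX)_{ij}:=\sum_{h=1}^{\dmk}\frac1{|\psi_{k,ij,h}|}\sum_{t\in\psi_{k,ij,h}}\mat_k(\cX_t)_{ih}\,\mat_k(\cX_t)_{jh}.
\]
\cite{CL} use the leading eigenvectors of $\bS_k(\cY)$. We first discard its diagonal, which is contaminated by the noise variances, and impute it:
\[
\W^{(0)}_k=\off(\bS_k(\cY)),\qquad \W_k^{(m+1)}=\off(\bS_k(\cY))+\diag([\W_k^{(m)}]_{r_k}).
\]
After $m\geq\log_2d$ steps, let $\wh\U_k$ be an orthonormal basis of $\col([\W_k^{(m)}]_{r_k})$. The initial estimator is obtained by a regression in each period,
\[
\vc(\wh\cC^{(0)}_t)=\wh\U_\otimes(\wh\U_\otimes'\M_t\wh\U_\otimes)^{-1}\wh\U_\otimes'\M_t\,\vc(\cY_t).
\]

\subsection{Re-imputation}
Given $\wh\cC^{(n)}$, let $\wh\V_k$ hold the $r_k$ leading right singular vectors of $\wh\C^{(n)}_{(k)}$, and set
\begin{equation}\label{eq:iter}
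\cX=\cM\circ\cY+(1-\cM)\circ\wh\cC^{(n)},\qquad \wh\cC^{(n+1)}=\wh\bP^{(n+1)}_\otimes\cX,
\end{equation}
where $\wh\bP_k^{(n+1)}$ is the orthogonal projection on $\col(\X_{(k)}\wh\V_k)$. One iteration costs $O(Td)$ operations.

\section{Assumptions and Theoretical Results}\label{sec:theory}
\subsection{Assumptions}
The pattern and the loadings are independent of the factors and the noise, and we condition on them. They may depend on each other and on the dimensions in any way.
\begin{itemize}
\item[(O1)] (Pairwise overlap) \emph{For a constant $\eta\in[0,1)$, $|\psi_{k,ij,h}|\geq(1-\eta)T$ for all $k,i,j,h$.}
\item[(O2)] (Informative periods) \emph{For a constant $\kappa>0$, $\U_\otimes'\M_t\U_\otimes\succcurlyeq\kappa\I$ for all $t$.}
\item[(F1)] (Factors) \emph{$\cF_t=\sum_{q\geq0}a_{f,q}\cX_{f,t-q}$, where the entries of $\{\cX_{f,t}\}$ are i.i.d.\ with mean $0$, variance $1$ and bounded fourth moment, $\sum_qa_{f,q}^2=1$, and $\sum_q|a_{f,q}|$ is bounded.}
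\item[(L1)] (Factor strength) \emph{The $j$-th largest eigenvalue of $\A_k'\A_k$ lies between $c_1d_k^{\alpha_{k,j}}$ and $c_2d_k^{\alpha_{k,j}}$, with fixed exponents $0\leq\alpha_{k,r_k}\leq\cdots\leq\alpha_{k,1}\leq1$. The rows of $\A_k$ have norm at most $c_2$.}
\item[(E1)] (Noise) \emph{$\cE_t=\cF_{e,t}\times_1\A_{e,1}\cdots\times_K\A_{e,K}+\bm\Sigma_\epsilon\circ\bm\epsilon_t$, where $\cF_{e,t}$ has fixed dimensions, $\|\A_{e,k}\|_1=O(1)$, and $\bm\Sigma_\epsilon$ has bounded entries.}
\item[(E2)] (Time series in the noise) \emph{$\cF_{e,t}=\sum_{q\geq0}a_{e,q}\cX_{e,t-q}$ and $\bm\epsilon_t=\sum_{q\geq0}a_{\epsilon,q}\cX_{\epsilon,t-q}$, with coefficients as in (F1). All entries of $\{\cX_{e,t}\}$ and $\{\cX_{\epsilon,t}\}$ are independent of each other and of $\{\cX_{f,t}\}$, with mean $0$, variance $1$ and uniformly bounded fourth moments.}
\end{itemize}
We call these six the \emph{basic assumptions}. The factors are \emph{pervasive} if every $\alpha_{k,j}=1$. Define
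\[
g_s:=\prod_kd_k^{\alpha_{k,1}},\qquad g_w:=\prod_kd_k^{\alpha_{k,r_k}},\qquad \omega_k:=g_sd_k^{\alpha_{k,r_k}-\alpha_{k,1}},\qquad\omega:=\min_k\omega_k,
\]
so that $1\leq g_w\leq\omega\leq g_s\leq d$. Two further assumptions are invoked only where stated.
\begin{itemize}
\item[(R2)] (Rates) \emph{Every $\alpha_{k,r_k}>0$, and $1+(g_s^2+d\,d_{\max})/T=o(\omega^2)$.}
\item[(O3)] (Higher overlap) \emph{$\log d=o(T)$, and for a constant $\psi_1>0$, $|\psi_{k,I,h}|\geq\psi_1T$ for all $k$, all $h$ and all $I\subseteq[d_k]$ with $|I|=r_k+1$.}
\end{itemize}
Assumptions (O1), (F1), (E1) and (E2) are those of \cite{CL}. We do not need their mixing condition or their restriction $\alpha_{k,r_k}>1/2$. They do not list (O2) or the bound on the rows of $\A_k$, but their proofs use both. Some condition like (O2) is unavoidable, because (O1) allows a period in which nothing is observed.

Assumption (R2) always holds for pervasive factors, and it is weaker than their rate assumption (R1). Indeed, (R1) includes $dg_s/T=o(\omega_k^2)$ and $d/\sqrt{d_k}=o(\omega_k)$ for every $k$. The second relation gives $\omega\to\infty$. Applied to a mode other than the longest, it also gives $d\,d_{\max}=o(g_s^2)$. The first relation then yields (R2). For instance, if $K=3$, $T\asymp d_1\asymp d_2\asymp d_3$ and all strengths equal $\alpha$, then (R1) needs $\alpha>5/6$ and (R2) needs $\alpha>1/2$.

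When $\log d=o(T)$, Assumption (O3) holds for the patterns in Section \ref{sec:ex1}. By Hoeffding's inequality it also holds, with probability tending to one, if entries are missing independently with probabilities bounded away from one. It fails in Section \ref{sec:ex2}. Most importantly,
\begin{equation}\label{eq:threshold}
\text{(O1) with }\eta<\eta^*\text{ and }\log d=o(T)\quad\Longrightarrow\quad\text{(O3) with }\psi_1=1-\eta/\eta^*.
\end{equation}
To see this, let $|I|=r_k+1$. A period outside $\psi_{k,I,h}$ lies outside $\psi_{k,ij,h}$ for at least $r_k$ of the $r_k(r_k+1)/2$ pairs in $I$. Hence there are at most $(r_k+1)\eta T/2$ such periods.

\subsection{Consistency: factor loadings and imputed values}
The first theorem holds for every $\eta<1$.

\begin{theorem}\label{thm:init}
Under the basic assumptions and (R2),
\[
\frac1{Td}\|\wh\cC^{(0)}-\cC\|_F^2=O_P\Big(\frac1d+\frac{g_s^2+d\,d_{\max}}{Td\,\omega}\Big).
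\]
\end{theorem}

To go further we use the following inequality. Let $\CC_\kappa$ be the set of arrays $\wt\cC=\wt\bP_\otimes\wt\cC$, where the $\wt\U_k$ range over the $d_k\times r_k$ matrices with orthonormal columns such that $\wt\U_\otimes'\M_t\wt\U_\otimes\succcurlyeq\kappa\I$ for all $t$.

\begin{proposition}\label{prop:rsc}
Under (O3) and (F1), there is a constant $c_0\in(0,1)$, depending only on $K$, $\kappa$ and $\psi_1$, such that with probability tending to one,
\[
\|\cM\circ(\wt\cC-\cC)\|_F^2\geq c_0\|\wt\cC-\cC\|_F^2\qquad\text{for all }\wt\cC\in\CC_{\kappa/2}.
\]
\end{proposition}
The inequality is global, and it involves neither the strengths of the factors nor the sizes of the rows of the loadings. For the next theorem, define the tangent space of the model at $\cC$,
\[
\TT:=\Big\{\bP_\otimes\cG+\sum_{k=1}^K\cC\times_k\B_k:\ \cG\text{ an array},\ \B_k\in\mathbb R^{d_k\times d_k}\Big\},
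\]
and let $\Delta^*$ minimize $\|\cM\circ(\cE-\Delta)\|_F$ over $\Delta\in\TT$. This is the error of an infeasible linear least squares estimator.

\begin{theorem}\label{thm:iter}
Under the basic assumptions, (R2) and (O3), there is a constant $C_0$ such that for $n\geq C_0\log(Td)$,
\[
\frac1{Td}\|\wh\cC^{(n)}-\cC\|_F^2=O_P(\rho)\qquad\text{and}\qquad\frac1{Td}\|\wh\cC^{(n)}-\cC-\Delta^*\|_F^2=o_P(\rho).
\]
\end{theorem}
Each theorem carries over to the loadings. If it gives $\|\wh\cC-\cC\|_F^2=O_P(L)$, then \eqref{eq:signal} in the Appendix shows that the corresponding projections satisfy
\begin{equation}\label{eq:load}
\frac{\|(\I-\wh\bP_k)\A_k\|_F^2}{\|\A_k\|_F^2}=O_P\Big(\frac{L}{Tg_s}\Big),\qquad\|\wh\bP_k-\bP_k\|^2=O_P\Big(\frac L{T\omega_k}\Big).
\end{equation}

\begin{corollary}\label{cor:perv}
(Pervasive factors.) Let the basic assumptions hold with all $\alpha_{k,j}=1$. The average squared imputation error, and $\|\wh\bP_k-\bP_k\|^2$ for each $k$, are
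\begin{enumerate}
\item $O_P(1/d+1/T)$ for the initial estimator;
\item $O_P(\rho)$ after $C_0\log(Td)$ re-imputations if (O3) holds, and in particular if $\eta<\eta^*$ and $\log d=o(T)$.
\end{enumerate}
\end{corollary}
Result 1 removes $\max_kd_k^{-2}$ from \eqref{eq:CL}, and result 2 removes $1/T$ as well. With weak factors, result 3 of Theorem 2 in \cite{CL} contains, among others, the terms
\[
g_w^{-1},\qquad T^{-1}g_s^{-1}d_k^{3\alpha_{k,1}-2\alpha_{k,r_k}},\qquad (Td)^{-1}g_sd_k^{2\alpha_{k,1}-3\alpha_{k,r_k}+1},
\]
the last one for constant $\eta>0$. Under (R1), our Theorem \ref{thm:init} gives $d^{-1}+(Td)^{-1}g_s\max_kd_k^{\alpha_{k,1}-\alpha_{k,r_k}}$, which is never of larger order. Theorem \ref{thm:iter} is free of the strengths altogether.

\begin{remark}
Remark 1 of \cite{CL} attributes only a constant factor to re-imputation. Theorem \ref{thm:iter} shows that the iteration \eqref{eq:iter} improves the order of the error bound. Its proof allows any starting value with mode ranks at most $r_1,\dots,r_K$ and squared error $o_P(T\omega)$.
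\end{remark}

\subsection{Arbitrarily weak factors and optimality}
With light tailed noise, no rate assumption is needed. Let $\wh\cC^{\rm ls}$ minimize $\|\cM\circ(\cY-\wt\cC)\|_F^2$ over $\wt\cC\in\CC_\kappa$. Let $\wh\cC^{\pen}$ minimize the same criterion plus
\[
\pen(\wt\cC):=\frac T{g_s}\sum_{k=1}^K\big\|\bS_k(\wt\cC)-T^{-1}\wt\C_{(k)}\wt\C_{(k)}'\big\|_F^2.
\]
Both exist, since $\CC_\kappa$ is closed and $\|\cM\circ\wt\cC\|_F^2\geq\kappa\|\wt\cC\|_F^2$ on it. These two estimators serve to identify the minimax rate, and we do not claim that they can be computed efficiently.

\begin{theorem}\label{thm:ls}
Let the basic assumptions hold, and let the entries of $\{\cX_{\epsilon,t}\}$ be uniformly sub-Gaussian.
\begin{enumerate}
\item Under (O3), $(Td)^{-1}\|\wh\cC^{\rm ls}-\cC\|_F^2=O_P(\rho)$.
\item If $\alpha_{k,1}=\alpha_{k,r_k}$ for every $k$, then $(Td)^{-1}\|\wh\cC^{\pen}-\cC\|_F^2=O_P(\rho+g_s/(Td))$.
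\end{enumerate}
\end{theorem}

Fix the ranks, the strengths and $\eta$. Let $\mathcal P_\eta$ be the class of models \eqref{eq:model} in which all factor and noise entries are i.i.d.\ $\mathcal N(0,1)$, and the pattern and loadings satisfy (O1), (O2) and (L1). Here $\kappa$ and $c_1$ are small enough and $c_2$ is large enough, depending only on the ranks.

\begin{theorem}\label{thm:lower}
There is $c>0$ such that, for all large $T,d_1,\dots,d_K$, every estimator satisfies
\[
\sup_{\mathcal P_\eta}\PP\big(\|\wh\cC-\cC\|_F^2\geq cL\big)\geq\tfrac14
\]
for each of the following values of $L$:
\begin{enumerate}
\item $L=\min(N,Tg_s)$;
\item $L=\omega_k$, if $\eta\geq2/(r_k+1)$;
\item $L=\min(T\omega_k,g_s^2/\omega_k)$, if $r_k=6$, $\alpha_{k,1}=\alpha_{k,5}$ and $\eta\geq2/3$.
\end{enumerate}
If $\eta$ equals the endpoint in result 2 or 3, we take $T$ to be a multiple of $r_k+1$ or of $3$, respectively.
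\end{theorem}
The zero estimator has squared error $O_P(Tg_s)$. Our upper bounds hold along arbitrary sequences of patterns and loadings, and hence uniformly over $\mathcal P_\eta$. Combining these facts with \eqref{eq:threshold} gives the main conclusion.

\begin{corollary}\label{cor:minimax}
Let $\log d=o(T)$, with the same convention on $T$ if $\eta=\eta^*$. The minimax rate in probability of $(Td)^{-1}\|\wh\cC-\cC\|_F^2$ over $\mathcal P_\eta$ is
\[
\begin{cases}
\min(\rho,\,g_s/d),&\text{if }\eta<\eta^*,\text{ for all factor strengths};\\
\min(\rho,\,g_s/d)+g_s/(Td),&\text{if }\eta\geq\eta^*\text{ and }\alpha_{k,1}=\alpha_{k,r_k}\text{ for every }k.
\end{cases}
\]
For pervasive factors the rate is $\rho+T^{-1}\mathbf 1\{\eta\geq\eta^*\}$, and the estimators in Corollary \ref{cor:perv} attain it.
\end{corollary}

\begin{remark}
One case is not fully settled, namely $\eta\geq\eta^*$ with unequal strengths inside a mode. Under (R1), Theorem \ref{thm:init} then bounds $\|\wh\cC^{(0)}-\cC\|_F^2$ by $T+g_s^2/\omega$. Results 1 and 3 of Theorem \ref{thm:lower}, with $\omega_k=\omega$, show that no better bound holds for all ranks and all $\eta$. We do not determine the rate for each individual choice of ranks and strengths in this case.
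\end{remark}

\subsection{Inference on the imputed values}
Fix an entry $(t,i_1,\dots,i_K)$. There are $K+1$ slices through it. Slice $0$ is row $t$ of $\mathbf Y_{(0)}$, and slice $k$ is row $i_k$ of $\mathbf Y_{(k)}$. Write $\C_{(0)}=\F\G_0'$, where $\F$ has rows $\f_s'=\vc(\cF_s)'$ and $\G_0=\A_\otimes$, and write $\C_{(k)}=\A_k\G_k'$. Slice $k$ is then a linear regression
\[
\mathbf y_k=\G_k\ba_k+\e_k,\qquad k=0,1,\dots,K,
\]
where $\ba_0=\f_t$ and $\ba_k$ is row $i_k$ of $\A_k$. Let $\m_k$ be the diagonal matrix marking its observed entries, and let $\bm\gamma_k$ be the row of $\G_k$ belonging to the fixed entry.

Any factorization $\wh\cC_s=\wh\cF_s\times_1\wh\A_1\cdots\times_K\wh\A_K$ of an estimator gives matrices $\wh\G_k$ in the same way. We refit the $K+1$ regressions once, and set
\[
\check\ba_k:=(\wh\G_k'\m_k\wh\G_k)^{-1}\wh\G_k'\m_k\mathbf y_k,\qquad\check\cC_{t,i_1,\dots,i_K}:=\check\ba_0'(\check\ba_K\otimes\cdots\otimes\check\ba_1).
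\]
The last quantity does not depend on the factorization. Finally, define
\[
\xi:=\sum_{k=0}^K\bm\gamma_k'(\G_k'\m_k\G_k)^{-1}\G_k'\m_k\e_k,\qquad\sigma^2:=\mathrm{Var}(\xi\mid\F).
\]

\begin{theorem}\label{thm:entry}
Consider either $\wh\cC^{(0)}$ in the setting of Theorem \ref{thm:init}, with $L=T+(g_s^2+d\,d_{\max})/\omega$, or $\wh\cC^{(n)}$ in the setting of Theorem \ref{thm:iter}, with $L=N$.
\begin{enumerate}
\item If $d=O(T\omega)$ and $\min_k(d_k+\dmk)=O(\omega)$, then
$(\check\cC_{t,i_1,\dots,i_K}-\cC_{t,i_1,\dots,i_K})^2=O_P(L/(Tg_w))$.
\item In the setting of Theorem \ref{thm:iter} with pervasive factors,
$\check\cC_{t,i_1,\dots,i_K}-\cC_{t,i_1,\dots,i_K}=\xi+o_P(\sqrt\rho)$.
If also $\rho/\sigma^2=O_P(1)$, then
\[
\sigma^{-1}(\check\cC_{t,i_1,\dots,i_K}-\cC_{t,i_1,\dots,i_K})\xrightarrow{\mathcal D}\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}
For pervasive factors the conditions of result 1 always hold, so the rates in Corollary \ref{cor:perv} are also attained entry by entry. In result 2, the error is the sum of the errors of $K+1$ regressions with known regressors. The only restriction on the relative growth of the dimensions is $\log d=o(T)$. The condition on $\sigma^2$ excludes a degenerate limit, much as Assumption (AD1) does in \cite{CL}. We do not study the estimation of $\sigma^2$.

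\appendix
\section{Appendix: Proof of all theorems and propositions}
The letters $C$ and $c$ denote positive constants that may change from line to line. Let $\cE=\cE^e+\cE^\epsilon$ be the decomposition in (E1), and put $\wt\cE:=\cM\circ\cE$.

An array $\cG$ with mode ranks at most $s$ is a sum of at most $s^K$ mutually orthogonal outer products, as one sees by choosing an orthonormal basis in each of the $K$ modes. Therefore
\begin{equation}\label{eq:dual}
|\langle\cZ,\cG\rangle|\leq s^{K/2}\|\cZ\|_\star\|\cG\|_F.
\end{equation}
By duality, $\|\mathsf L\cZ\|_F\leq s^{K/2}\|\mathsf L\|\|\cZ\|_\star$ for any linear map $\mathsf L$ whose adjoint has only such arrays in its range. In particular, for orthogonal projections $\wt\bP_k$ of rank $r_k$,
\begin{equation}\label{eq:dual2}
\|(\wt\bP_\otimes-\bP_\otimes)\cZ\|_F\leq C\max_k\|\wt\bP_k-\bP_k\|\,\|\cZ\|_\star.
\end{equation}

\begin{lemma}\label{lem:noise}
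Let (E1) and (E2) hold.
\begin{enumerate}
\item The covariance matrices of $\vc(\cE)$, $\vc(\cE^\epsilon)$ and $\vc(\wt\cE)$ have bounded spectral norm, and $\EE\|\cE^e_t\|_F^2\leq C$.
\item An $n_1\times n_2$ unfolding of $\wt\cE$, or of one of its slices, has spectral norm $O_P(\sqrt{n_1}+\sqrt{n_2})$.
\item $\|\wt\cE\|_\star^2=O_P(T+\sqrt{Td\,d_{\max}})$. Under (R2), this and $N$ are of smaller order than $T\omega$.
\item If the entries of $\{\cX_{\epsilon,t}\}$ are uniformly sub-Gaussian, then $\|\wt\cE\|_\star^2=O_P(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A linear filter with coefficients $a_q$ has operator norm at most $\sum_q|a_q|$, and $\|\A_{e,k}\|_F=O(1)$. This gives result 1.

For result 2, the part coming from $\cE^e$ has squared Frobenius norm of the order of the number of periods involved, which is at most $\max(n_1,n_2)$. The part coming from $\cE^\epsilon$ is $\sum_qa_{\epsilon,q}\X_q$, where each $\X_q$ has independent centred entries with bounded fourth moments. By Theorem 2 of \cite{Latala}, such a matrix has $\EE\|\X_q\|\leq C(\sqrt{n_1}+\sqrt{n_2}+(n_1n_2)^{1/4})$. Result 2 follows on summing over $q$.

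For result 3, put $Q=\sqrt{Td\,d_{\max}}$. If $T>Q$, then $d<T$ and we use the $T\times d$ unfolding. Otherwise take the largest $j\geq0$ with $n_1:=Td_1\cdots d_j\leq Q$. Either $j=K$ or $n_1>Q/d_{\max}$, and in both cases $n_2:=Td/n_1\leq Q$. The last assertion follows from (R2) and $N\leq T+KQ$.

For result 4, the inner product of $\cM\circ\cE^\epsilon$ with a fixed outer product of unit vectors is sub-Gaussian with bounded parameter. Take $1/(2K+2)$-nets of the $K+1$ unit spheres. They give at most $e^{CN}$ outer products, the maximum over which is at least half the norm. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:factor}
Let (F1) hold, and put $\mathbf D_S:=\sum_{t\in S}(\f_t\f_t'-\I)$ for $S\subseteq[T]$. Then $\EE\|\mathbf D_S\|_F^2\leq CT$. Moreover, $\max_{S\in\mathcal S}\|\mathbf D_S\|=o_P(T)$ for any non-random family $\mathcal S$ with $\log|\mathcal S|=o(T)$.
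\end{lemma}
\begin{proof}
Each entry of $\mathbf D_S$ is a centred quadratic form $\x'\mathbf H\x-\EE\x'\mathbf H\x$ in the innovations, with $\|\mathbf H\|\leq C$ and $\|\mathbf H\|_F^2\leq CT$. Its variance is at most $C\|\mathbf H\|_F^2$, which proves the first claim.

Choose $B\to\infty$ with $B^6\log(2|\mathcal S|)=o(T)$. Truncate the innovations at $B$, recentre them, and let $\bar\f_t$ be the resulting factors. The bound on fourth moments gives $\EE\|\f_t-\bar\f_t\|^2\leq C/B^2$. By the Cauchy--Schwarz inequality, replacing $\f_t\f_t'-\I$ by $\bar\f_t\bar\f_t'-\EE\bar\f_t\bar\f_t'$ changes all the $\mathbf D_S$ simultaneously by $O_P(T/B)$. For independent centred variables bounded by $2B$, the Hanson--Wright inequality \citep{RV} states that
\[
\PP(|\x'\mathbf H\x-\EE\x'\mathbf H\x|>u)\leq2\exp\Big\{-c\min\Big(\frac{u^2}{B^4\|\mathbf H\|_F^2},\frac u{B^2\|\mathbf H\|}\Big)\Big\}.
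\]
It extends to our infinite forms by taking limits in $L^2$. For $u=T/B$ the bound is at most $2\exp(-cT/B^6)$, and a union bound over $\mathcal S$ finishes the proof.
\end{proof}

From now on we work on the event $(T/2)\I\preccurlyeq\F'\F\preccurlyeq2T\I$, whose probability tends to one. On it, for every matrix $\B$ with $d_k$ columns,
\begin{equation}\label{eq:signal}
\tfrac12T\|\B\A_k\|_F^2\|\Amk\|_F^2\leq\|\B\C_{(k)}\|_F^2\leq2T\|\B\A_k\|_F^2\|\Amk\|_F^2.
\end{equation}
Hence $\|\cC\|_F^2\leq CTg_s$, and $\C_{(k)}$ has rank $r_k$, with smallest nonzero singular value at least $c\sqrt{T\omega_k}$. Taking $\B=\I-\wh\bP_k$, which annihilates $\wh\C_{(k)}$, proves \eqref{eq:load}.

\begin{lemma}\label{lem:cov}
Let the basic assumptions hold, and put $\R_k:=\|\Amk\|_F^2\A_k\A_k'$. Both $\|\bS_k(\cC)-\R_k\|_F^2$ and $\|T^{-1}\C_{(k)}\C_{(k)}'-\R_k\|_F^2$ are $O_P(g_s^2/T)$, and
\[
\|\off(\bS_k(\cY)-\R_k)\|_F^2=O_P\big(1+(g_s^2+d\,d_k)/T\big).
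\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:factor} and Minkowski's inequality over $h$, entry $(i,j)$ of $\bS_k(\cC)-\R_k$ has $L^2$ norm at most $CT^{-1/2}\|\A_{k,i\cdot}\|\|\A_{k,j\cdot}\|\|\Amk\|_F^2$. Squaring and summing gives the first bound. The second is the special case without missing entries.

Let $\bS_k(\cX,\cZ)$ be the bilinear version of $\bS_k$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bilinear}
\|\bS_k(\cX,\cZ)\|_F\leq CT^{-1}\|\cM\circ\cX\|_F\|\cM\circ\cZ\|_F,
\end{equation}
so $\|\bS_k(\cE^e)\|_F=O_P(1)$. Conditioning on the first argument and using result 1 of Lemma \ref{lem:noise}, we get $\EE\|\bS_k(\cC,\cE)\|_F^2\leq Cd_kg_s/T$ and $\EE\|\bS_k(\cE^e,\cE^\epsilon)\|_F^2\leq Cd_k/T$. For $i\neq j$, entry $(i,j)$ of $\bS_k(\cE^\epsilon)$ is a sum of $\dmk$ independent centred terms, each of variance at most $C/T$. Thus $\EE\|\off(\bS_k(\cE^\epsilon))\|_F^2\leq Cd\,d_k/T$. Adding these bounds and using $g_s\leq d$ proves the lemma.
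\end{proof}

For projections $\wt\bP_1,\dots,\wt\bP_K$, define
\[
b(\wt\bP)^2:=\sum_{k=1}^K\|(\I-\wt\bP_k)\C_{(k)}\|_F^2.
\]
Projections acting on different modes commute, so $\|\cC-\wt\bP_\otimes\cC\|_F\leq b(\wt\bP)$. If $\wt\cC\in\CC_{\kappa/2}$ has projections $\wt\bP_k$, then $\wt\cC-\wt\bP_\otimes\cC$ lies in the range of $\wt\bP_\otimes$, where masking reduces norms by a factor of at most $\sqrt{2/\kappa}$. The triangle inequality then gives
\begin{equation}\label{eq:reduce}
\|\wt\cC-\cC\|_F\leq C\big\{\|\cM\circ(\wt\cC-\cC)\|_F+b(\wt\bP)\big\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rsc}]
There are at most $Kd^{r_{\max}+1}$ sets $\psi_{k,I,h}$ with $|I|=r_k+1$. By (O3) and Lemma \ref{lem:factor}, with probability tending to one all of them satisfy
\begin{equation}\label{eq:overlap}
\sum_{t\in\psi_{k,I,h}}\f_t\f_t'\succcurlyeq\frac{\psi_1}4\sum_{t=1}^T\f_t\f_t'.
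\end{equation}
The rest of the proof is deterministic. Fix $\wt\cC\in\CC_{\kappa/2}$ and a mode $k$, and write $\wt\U=\wt\U_k$. A subscript $I$ or $\Omega$ selects rows. For $\x\in\mathbb R^{d_k}$, $\wt\x\in\col(\wt\U)$ and $\Omega\subseteq[d_k]$, we claim that
\begin{equation}\label{eq:CB}
\sum_{I\subseteq\Omega,\ |I|=r_k+1}\det(\wt\U_I,\x_I)^2\leq\|(\x-\wt\x)_\Omega\|^2,\qquad
\sum_{I\subseteq[d_k],\ |I|=r_k+1}\det(\wt\U_I,\x_I)^2=\|(\I-\wt\bP_k)\x\|^2.
\end{equation}
Replacing $\x$ by $\x-\wt\x$ changes none of the determinants. By the Cauchy--Binet formula, the first sum is therefore the Gram determinant of $(\wt\U_\Omega,(\x-\wt\x)_\Omega)$. Hadamard's inequality bounds it by the product of the squared column norms, and the columns of $\wt\U_\Omega$ have norm at most one. If $\Omega=[d_k]$ and $\wt\x=\wt\bP_k\x$, the columns are orthogonal and equality holds. This proves \eqref{eq:CB}.

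Let $\x_{t,h}$ be column $h$ of $\mat_k(\cC_t)$. It is a linear function of $\f_t$ which does not otherwise depend on $t$. Hence $\det(\wt\U_I,(\x_{t,h})_I)=\mathbf w_{I,h}'\f_t$ for some vector $\mathbf w_{I,h}$. Apply \eqref{eq:CB} to every fibre, with $\Omega$ its set of observed positions, and exchange the order of summation. Together with \eqref{eq:overlap}, this gives
\[
\|\cM\circ(\wt\cC-\cC)\|_F^2\geq\sum_{h,I}\sum_{t\in\psi_{k,I,h}}(\mathbf w_{I,h}'\f_t)^2\geq\frac{\psi_1}4\sum_{h,I}\sum_{t=1}^T(\mathbf w_{I,h}'\f_t)^2=\frac{\psi_1}4\|(\I-\wt\bP_k)\C_{(k)}\|_F^2.
\]
Summing over $k$ and substituting in \eqref{eq:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:init}]
Fix $k$ and drop it from $\W$, $\R$ and $\bP$. Let $w\asymp\omega_k$ be the smallest nonzero eigenvalue of $\R$, and put
\[
\delta=\|\off(\bS_k(\cY)-\R)\|,\qquad z_m=\|\W^{(m)}-\R\|,\qquad\mu=\max_i\sqrt{\bP_{ii}}.
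\]
By (L1) and (R2), $\mu\to0$ and $\|\diag(\R)\|=o(w)$. By Lemma \ref{lem:cov} and (R2), $\delta=o_P(w)$. We may thus assume that $\mu\leq1/16$, $\delta\leq w/64$ and $z_0\leq w/32$.

Suppose that $z_m\leq w/32$, and write $\W_r=[\W^{(m)}]_{r_k}$ and $\bP^\perp=\I-\bP$. Then $\|\W_r-\R\|\leq2z_m$ and $\|\W_r^\dagger\|\leq2/w$. Since $\bP^\perp\R=\mathbf 0$,
\[
\W_r-\R=\bP(\W_r-\R)+\bP^\perp(\W_r-\R)\bP+\bP^\perp(\W_r-\R)\W_r^\dagger(\W_r-\R)\bP^\perp.
\]
The diagonal entries of the three terms are bounded by $2\mu z_m$, $2\mu z_m$ and $8z_m^2/w$. Hence $z_{m+1}\leq\delta+z_m/2\leq w/32$. By induction $z_m\leq2\delta+2^{-m}w$, which is at most $2\delta+C$ once $m\geq\log_2d$.

We have $(\I-\wh\bP_k)\R=(\I-\wh\bP_k)(\R-\W_r)$, so $\|(\I-\wh\bP_k)\R^{1/2}\|_F^2\leq4r_kz_m^2/w$. By \eqref{eq:signal} and Lemma \ref{lem:cov},
\[
b^2:=b(\wh\bP)^2=O_P\big((T+g_s^2+d\,d_{\max})/\omega\big)=o_P(T\omega),\qquad\max_k\|\wh\bP_k-\bP_k\|\leq Cb/\sqrt{T\omega}=o_P(1).
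\]
With (O2), this shows that $\wh\U_\otimes'\M_t\wh\U_\otimes\succcurlyeq(\kappa/2)\I$ for all $t$, with probability tending to one. Writing $\cY=\wh\bP_\otimes\cC+(\cC-\wh\bP_\otimes\cC)+\cE$ in the definition of $\wh\cC^{(0)}$ and using \eqref{eq:dual2}, we obtain
\[
\|\wh\cC^{(0)}-\cC\|_F\leq C\big(b+\|\wh\bP_\otimes\wt\cE\|_F\big)\leq C\Big(b+\|\bP_\otimes\wt\cE\|_F+\frac{b\,\|\wt\cE\|_\star}{\sqrt{T\omega}}\Big).
\]
By Lemma \ref{lem:noise}, $\EE\|\bP_\otimes\wt\cE\|_F^2\leq CT$ and the last term is $o_P(b)$. The theorem follows.
\end{proof}

Let $\Pi$ be the orthogonal projection on $\TT$, and let $\V_k$ hold the $r_k$ leading right singular vectors of $\C_{(k)}$. Then
\begin{equation}\label{eq:Pi}
\Pi\cZ=\bP_\otimes\cZ+\sum_{k=1}^K\Pi_k\cZ,\qquad\text{where }(\Pi_k\cZ)_{(k)}=(\I-\bP_k)\Z_{(k)}\V_k\V_k',
\end{equation}
because these $K+1$ maps are projections on mutually orthogonal subspaces which span $\TT$. We have $\dim\TT\leq CN$, and the elements of $\TT$ have mode ranks at most $2r_{\max}$. Let $\lambda\geq c\sqrt{T\omega}$ be the smallest nonzero singular value among $\C_{(1)},\dots,\C_{(K)}$.

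\begin{lemma}\label{lem:step}
Let $\wh\cC=\cC+\Delta$ have mode ranks at most $r_1,\dots,r_K$, and let $\cX=\cC+\cZ$. Define $\wh\V_k$ from $\wh\cC$ as in \eqref{eq:iter}, and let $\bP_k^+$ project on $\col(\X_{(k)}\wh\V_k)$. Put
\[
\theta=(\|\Delta\|_F+\|\cZ\|_\star)/\lambda,\qquad\beta=\|\Pi\cZ\|_F+\|\Delta\|_F.
\]
If $\theta$ is below a small constant, then $\|\bP^+_\otimes\cX-\cC-\Pi\cZ\|_F\leq C\theta\beta$.
\end{lemma}
\begin{proof}
All $O(\cdot)$ terms in this proof are in Frobenius norm. By \eqref{eq:dual}, $\beta\leq C\theta\lambda$. Since $\C_{(k)}(\I-\wh\V_k\wh\V_k')=-\Delta_{(k)}(\I-\wh\V_k\wh\V_k')$, we have $\|\wh\V_k\wh\V_k'-\V_k\V_k'\|\leq\|\Delta\|_F/\lambda$. The matrix $\bm\Theta:=\wh\V_k(\V_k'\wh\V_k)^{-1}\V_k'$ therefore satisfies
\[
\C_{(k)}\bm\Theta=\C_{(k)},\qquad\|\bm\Theta-\V_k\V_k'\|\leq2\|\Delta\|_F/\lambda.
\]
The columns of $\bm\Theta-\V_k\V_k'$ are linear combinations of the rows of $\C_{(k)}$ and $\wh\C_{(k)}$. So the adjoint of $\cZ\mapsto\Z_{(k)}(\bm\Theta-\V_k\V_k')$ produces arrays with mode ranks at most $2r_{\max}$, and \eqref{eq:dual} gives
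\[
\Z_{(k)}\bm\Theta=\Z_{(k)}\V_k\V_k'+O(\theta\|\Delta\|_F).
\]
The map $\cZ\mapsto\Z_{(k)}\V_k\V_k'$ is an orthogonal projection on a subspace of $\TT$. Hence $\|\Z_{(k)}\bm\Theta\|_F\leq C\beta$.

It follows that $\X_{(k)}\bm\Theta=\C_{(k)}+\Z_{(k)}\bm\Theta$ has rank $r_k$, and its column space is the range of $\bP_k^+$. Thus $(\I-\bP_k^+)\C_{(k)}=-(\I-\bP_k^+)\Z_{(k)}\bm\Theta$ has norm at most $C\beta$, and $\|\bP_k^+-\bP_k\|\leq C\beta/\lambda\leq C\theta$. Substituting back,
\[
(\I-\bP_k^+)\C_{(k)}=-(\Pi_k\cZ)_{(k)}+O(\theta\beta).
\]
Now expand $\bP^+_\otimes\cC$ using $\bP_k^+=\I-(\I-\bP_k^+)$ in each mode. A term with factors $\I-\bP_k^+$ and $\I-\bP_l^+$, $k\neq l$, has norm at most $\|(\I-\bP_l^+)\bP_l\|\,\|(\I-\bP_k^+)\C_{(k)}\|_F\leq C\theta\beta$. Therefore $\bP^+_\otimes\cC=\cC+\sum_k\Pi_k\cZ+O(\theta\beta)$. By \eqref{eq:dual2}, $\bP^+_\otimes\cZ=\bP_\otimes\cZ+O(\theta\beta)$. Adding the two relations and using \eqref{eq:Pi} proves the lemma.
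\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
The element $\bP_\otimes\cG+\sum_k\cC\times_k\B_k$ of $\TT$ is the derivative at $s=0$ of the curve
\[
(\cC+s\bP_\otimes\cG)\times_1(\I+s\B_1)\cdots\times_K(\I+s\B_K),
\]
which lies in $\CC_{\kappa/2}$ for small $s$. Let $\mathsf M$ denote the orthogonal projection $\cZ\mapsto\cM\circ\cZ$. Letting $s\to0$ in Proposition \ref{prop:rsc} shows that $\mathsf H:=\Pi\mathsf M\Pi\succcurlyeq c_0\I$ on $\TT$. Consequently $\|\Pi(\I-\mathsf M)\|\leq\sqrt{1-c_0}$ and $\Delta^*=\mathsf H^{-1}\Pi\wt\cE$. The operators $\Pi$ and $\mathsf H$ depend on the factors but not on the noise. By Lemma \ref{lem:noise},
\begin{equation}\label{eq:star}
\|\Delta^*\|_F^2=O_P(N),\qquad\langle\cG,\Delta^*\rangle=O_P(\|\cG\|_F)\quad\text{for any array $\cG$ determined by }\F.
\end{equation}

Put $\Delta_n=\wh\cC^{(n)}-\cC$ and $u_n=\|\Delta_n-\Delta^*\|_F$. Step $n$ of \eqref{eq:iter} is the setting of Lemma \ref{lem:step} with $\cZ=\wt\cE+(\I-\mathsf M)\Delta_n$. There,
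\[
\theta\leq(2\|\Delta_n\|_F+\|\wt\cE\|_\star)/\lambda,\qquad\beta\leq2u_n+3\|\Delta^*\|_F,
\]
since $\|\Pi\wt\cE\|_F\leq\|\Delta^*\|_F$. By Theorem \ref{thm:init}, (R2) and Lemma \ref{lem:noise},
\[
\bar\theta:=(2u_0+4\|\Delta^*\|_F+\|\wt\cE\|_\star)/\lambda=o_P(1).
\]
Note that $\Delta^*=\Pi\wt\cE+\Pi(\I-\mathsf M)\Delta^*$. As long as $u_n\leq u_0+\|\Delta^*\|_F$, we have $\theta\leq\bar\theta$, and Lemma \ref{lem:step} yields
\[
u_{n+1}\leq(\sqrt{1-c_0}+C\bar\theta)u_n+C\bar\theta\|\Delta^*\|_F.
\]
Let $q=(1+\sqrt{1-c_0})/2$. When $\bar\theta$ is small, induction gives $u_n\leq q^nu_0+C\bar\theta\|\Delta^*\|_F/(1-q)$ for all $n$, and this keeps $u_n\leq u_0+\|\Delta^*\|_F$. Since $u_0=o_P(\sqrt{Td})$, we get $u_n=o_P(\sqrt N)$ once $q^n\leq(Td)^{-1/2}$. Together with \eqref{eq:star}, this proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ls}]
In each case, let $\wh\cC$ be the estimator and $\Delta=\wh\cC-\cC$, which has mode ranks at most $2r_{\max}$. Recall that $\cC\in\CC_\kappa$ by (O2). For result 1, comparing the criterion at $\wh\cC$ and at $\cC$ gives
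\[
c_0\|\Delta\|_F^2\leq\|\cM\circ\Delta\|_F^2\leq2\langle\wt\cE,\Delta\rangle\leq C\|\wt\cE\|_\star\|\Delta\|_F,
\]
by Proposition \ref{prop:rsc} and \eqref{eq:dual}. Result 4 of Lemma \ref{lem:noise} now applies.

For result 2, we have $\omega=g_s$, and the same comparison gives
\[
\|\cM\circ\Delta\|_F^2+\pen(\wh\cC)\leq B:=C\|\wt\cE\|_\star\|\Delta\|_F+\pen(\cC).
\]
We claim that $b(\wh\bP)^2\leq CB$. If $B>Tg_s$, this follows from $\|\cC\|_F^2\leq CTg_s$. Suppose then that $B\leq Tg_s$. By \eqref{eq:bilinear},
\[
\|\bS_k(\wh\cC)-\bS_k(\cC)\|_F\leq CT^{-1}(\sqrt{Tg_sB}+B)\leq C\sqrt{g_sB/T}.
\]
Both $\pen(\wh\cC)$ and $\pen(\cC)$ are at most $B$, so $\|\wh\C_{(k)}\wh\C_{(k)}'-\C_{(k)}\C_{(k)}'\|_F^2\leq CTg_sB$. Multiplying on the left by $\I-\wh\bP_k$ removes the first product. The nonzero singular values of $\C_{(k)}$ are at least $c\sqrt{Tg_s}$, so $\|(\I-\wh\bP_k)\C_{(k)}\|_F^2\leq CB$, proving the claim.

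By \eqref{eq:reduce}, $\|\Delta\|_F^2\leq CB$, and hence $\|\Delta\|_F^2\leq C\{\|\wt\cE\|_\star^2+\pen(\cC)\}$. This is $O_P(N+g_s)$ by Lemmas \ref{lem:noise} and \ref{lem:cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use the Varshamov--Gilbert bound and the inequalities of Fano and Pinsker in their standard forms \citep[Chapter 2]{Tsy}.

\emph{Baseline loadings.} In mode $l$, form $r_l+1$ disjoint groups, each of $2\lfloor d_l/(2r_l+2)\rfloor$ rows. The remaining rows have zero loadings and belong to no group. Let the columns of $\J_l$ be the indicators of the groups, normalized to unit length. Let $\bm\nu_l\in\mathbb R^{r_l+1}$ be the unit vector with equal positive entries, and let the $r_l$ columns of $\bO_l$ be an orthonormal basis of its orthogonal complement. Put $\A_l=\J_l\bO_l\bm\Lambda_l$, where $\bm\Lambda_l$ is diagonal with entries $d_l^{\alpha_{l,j}/2}$. These loadings satisfy (L1). Below, only $\A_k$ is modified, and $\bm\iota_j$ denotes the $j$-th coordinate vector.

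\emph{Result 1.} Let all entries be observed. It suffices to treat $L=T$ and $L=\min(d_k,Tg_s)$ separately. With the baseline loadings, let $\mathbf u$ be a leading left singular vector of $\A_\otimes$. The variables $\mathbf u'\vc(\cC_t)$ have variance at least one. Given the data, they are independent Gaussian with variance at least $1/2$. A centred Gaussian vector gives more mass to a centred ball than to any translate of it, so $\PP(\|\wh\cC-\cC\|_F^2\geq T/4)\geq\PP(\chi_T^2\geq T/2)\to1$.

Next, split the groups of mode $k$ into $p\asymp d_k$ pairs of rows in total. For $\bv\in\{-1,1\}^p$, let $\mathbf z_\bv$ equal $(v_j,-v_j)$ on pair $j$, and zero on the remaining rows. Replace $\A_k$ by $\A_k+\delta\mathbf z_\bv\bm\iota_1'$, with
\[
\delta^2=c\min\big\{(T\|\Amk\|_F^2)^{-1},\,d_k^{\alpha_{k,1}-1}\big\}.
\]
Since $\mathbf z_\bv\perp\col(\A_k)$, (L1) still holds. Choose at least $2^{p/8}$ vectors $\bv$ at mutual Hamming distance at least $p/8$. Reveal the factors, and suppose that $(T/2)\I\preccurlyeq\F'\F\preccurlyeq2T\I$. Two of the resulting common components are then at a squared distance of order $p\delta^2T\|\Amk\|_F^2\asymp\min(d_k,Tg_s)$. The Kullback--Leibler divergence is half of this squared distance, and is at most $8cp$. For small $c$, Fano's inequality shows that a uniformly drawn $\bv$ is misidentified with conditional probability at least $1/2$. Integrating over the factors proves result 1.

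\emph{A testing bound.} For results 2 and 3 we construct loadings $\A_k^{(0)}$ and $\A_k^{(s)}$, a common pattern, and a unit vector $\mathbf u$, such that
\begin{enumerate}
\item[(i)] the two laws of the observed data are within total variation distance $1/4$;
\item[(ii)] $\mathbf u'\A_k^{(0)}=\mathbf 0$ and $T\|\mathbf u'\A_k^{(s)}\|^2\|\Amk\|_F^2\geq8a^2$, where $a^2\asymp L$.
\end{enumerate}
Consider the test which rejects the first model when $\|\mathbf u'\wh\C_{(k)}\|\geq a$. Under the first model $\mathbf u'\C_{(k)}=\mathbf 0$. Under the second, \eqref{eq:signal} gives $\|\mathbf u'\C_{(k)}\|\geq2a$ with probability tending to one. So, apart from an event of vanishing probability, either error of the test forces $\|\wh\cC-\cC\|_F\geq a$. By (i) the two error probabilities sum to at least $3/4$, and the required bound follows.

\emph{Result 2.} Drop the index $k$ from $r,\J,\bO,\bm\Lambda,\bm\nu$. In period $t$, delete all entries whose mode-$k$ index is in group $j$, where $j\equiv t$ modulo $r+1$. Two entries on a fibre fail to be jointly observed in at most $2\lceil T/(r+1)\rceil$ periods, so (O1) holds. Put
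\[
\A_k^{(s)}=\J(\bO+s\bm\nu\bm\iota_r')\bm\Lambda,\qquad s=c/\sqrt T,\qquad\mathbf u=\J\bm\nu.
\]
Then (ii) holds with $L=\omega_k$. Let the subscript $-j$ denote deletion of row $j$. The square matrix $\bO_{-j}$ has smallest singular value $(r+1)^{-1/2}$, so (O2) and (L1) hold for both loadings. Moreover,
\[
(\bO+s\bm\nu\bm\iota_r')_{-j}\bm\Lambda=\bO_{-j}\bm\Lambda\B_j,\qquad\B_j:=\I+s\Lambda_{rr}\bm\Lambda^{-1}\bO_{-j}^{-1}\bm\nu_{-j}\bm\iota_r'.
\]
As $\Lambda_{rr}$ is the smallest diagonal entry of $\bm\Lambda$, we have $\|\B_j-\I\|\leq Cs$. The observed data under $\A_k^{(s)}$ are thus the observed data under $\A_k^{(0)}$ with $\cF_t$ replaced by $\cF_t\times_k\B_j$. The divergence between the two factor laws is at most $Cs^2$ per period. The total is at most $CTs^2$, so (i) follows from Pinsker's inequality when $c$ is small.

\emph{Result 3.} Put $\tau=d_k^{(\alpha_{k,6}-\alpha_{k,1})/2}\leq1$ and $s=c\min\{\tau,1/(\tau\sqrt T)\}$. For $i=1,2,3$, with indices read modulo $3$, define vectors in $\mathbb R^6$ by
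\[
\x_i=\cos(2\pi i/3)\bm\iota_1+\sin(2\pi i/3)\bm\iota_2+s\bm\iota_3,\qquad\bm\ell_i=\bm\iota_{3+i}.
\]
Let $\bn_i=\bm\iota_3+O(s)$ be the unit vector in the span of $\bm\iota_1,\bm\iota_2,\bm\iota_3$ which is orthogonal to $\x_i$ and $\x_{i+1}$. Let $\B^{(s)}$ be the $9\times6$ matrix whose rows form three classes, class $i$ consisting of $\x_i$, $\bm\ell_i+\tau\bn_i$ and $\bm\ell_{i-1}$. Use nine groups of $\lfloor d_k/9\rfloor$ rows in mode $k$, with normalized indicators $\J$, and put $\A_k^{(s)}=d_k^{\alpha_{k,1}/2}\J\B^{(s)}$. Delete the three classes in rotation, so that (O1) holds.

When classes $i$ and $i+1$ are observed, their six rows are transformed, by an invertible linear map not depending on $s$, into
\begin{equation}\label{eq:six}
\x_i,\quad\x_{i+1},\quad\bn_i,\quad\bm\ell_{i-1},\quad\bm\ell_i,\quad\bm\ell_{i+1}+\tau\bn_{i+1}.
\end{equation}
At $s=0$, the Gram matrix of \eqref{eq:six} has eigenvalues bounded away from zero and infinity, uniformly in $\tau$. Its only entries depending on $s$ are the products among $\x_i$ and $\x_{i+1}$, and the products $\tau\x_i'\bn_{i+1}$ and $\tau\bn_i'\bn_{i+1}$. These change by $O(s^2+\tau s)=O(\tau s)$. The observed common component in a period is a fixed linear function of $\prod_{l\neq k}r_l$ independent centred Gaussian vectors, each having this Gram matrix as covariance. So the total divergence is at most $CT\tau^2s^2$, and (i) holds for small $c$.

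To check (L1) and (O2), take $\bv\in\mathbb R^6$, let $\bv_{-3}$ omit its third coordinate, and let $y$ be the norm of the six observed entries of $\B^{(s)}\bv$. The quantities $|\x_i'\bv|$, $|\x_{i+1}'\bv|$ and $\tau|\bn_i'\bv|$ are at most $Cy$, so $\tau\|(v_1,v_2,v_3)\|\leq Cy$. Since $s\leq\tau$, the observed rows then bound every coordinate of $\bv_{-3}$ by $Cy$. Hence
\[
c(\|\bv_{-3}\|+\tau|v_3|)\leq y\leq\|\B^{(s)}\bv\|\leq C(\|\bv_{-3}\|+\tau|v_3|),
\]
and the same holds at $s=0$. This gives (L1) and (O2).

Finally, let $\mathbf u$ be the normalized sum of the three columns of $\J$ belonging to $\x_1,\x_2,\x_3$. As $\x_1+\x_2+\x_3=3s\bm\iota_3$, condition (ii) holds with $a^2\asymp Ts^2g_s\asymp\min(T\omega_k,g_s^2/\omega_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entry}]
Put $\Delta=\wh\cC-\cC$ and $\zeta^2=L/(T\omega)$. In both settings $L\geq cN$, $\zeta\to0$ and $\|\Delta\|_F^2=O_P(L)$. By \eqref{eq:load}, $\|\wh\bP_k-\bP_k\|=O_P(\zeta)$. We may therefore choose the factorization with $\A_k^\dagger\wh\A_k=\I$ for every $k$. Then
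\begin{equation}\label{eq:gauge}
(\wh\G_k-\G_k)'=\A_k^\dagger\Delta_{(k)}\quad(k\geq1),\qquad(\wh\F-\F)'=\A_\otimes^\dagger\Delta_{(0)}',\qquad\wh\F(\wh\G_0-\G_0)'=\Delta_{(0)}(\I-\bP_\otimes).
\end{equation}
For each $k=0,\dots,K$, the definition of $\check\ba_k$ gives
\begin{equation}\label{eq:refit}
\check\ba_k-\ba_k=(\wh\G_k'\m_k\wh\G_k)^{-1}\big\{\G_k'\m_k\e_k+(\wh\G_k-\G_k)'\m_k\e_k-\wh\G_k'\m_k(\wh\G_k-\G_k)\ba_k\big\}.
\end{equation}

\emph{Result 1.} Let $k\geq1$ and $n_k=T\|\Amk\|_F^2$, so that $\|\G_k\|_F^2=O_P(n_k)$. By (O1), Lemma \ref{lem:factor} and Minkowski's inequality over the fibres, $\G_k'\m_k\G_k\succcurlyeq cn_k\I$ with probability tending to one. By \eqref{eq:gauge}, $\|\wh\G_k-\G_k\|_F=O_P(\zeta\sqrt{n_k})$. Arranged as a $T\times\dmk$ matrix, each column of $\wh\G_k-\G_k$ has bounded rank, while $\m_k\e_k$ has spectral norm $O_P(\sqrt T+\sqrt{\dmk})$ by Lemma \ref{lem:noise}. Hence
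\begin{equation}\label{eq:cross}
(\wh\G_k-\G_k)'\m_k\e_k=O_P\big(\zeta\sqrt{n_k}\,(\sqrt T+\sqrt{\dmk})\big).
\end{equation}
We have $n_k\geq cT$ and $n_k\geq cT\omega/d_k\geq c\dmk$, so \eqref{eq:cross} is $O_P(\zeta n_k)$. Also $\G_k'\m_k\e_k=O_P(\sqrt{n_k})$ and $n_k^{-1}\leq C\zeta^2$. Therefore \eqref{eq:refit} gives $\check\ba_k-\ba_k=O_P(\zeta)$.

For $k=0$, note that the columns of $\wh\A_l-\A_l$ are orthogonal to $\col(\A_l)$, and that $(\I-\wh\bP_l)\wh\A_l=\mathbf 0$. Hence $\|\wh\A_l-\A_l\|_F\leq2\|(\I-\wh\bP_l)\A_l\|_F$ with probability tending to one, and \eqref{eq:load} gives $\|\wh\G_0-\G_0\|_F=O_P(\sqrt{L/T})$. As in the proof of Theorem \ref{thm:init},
\[
\|\wh\G_0(\check\ba_0-\ba_0)\|\leq C\big\{\|\bP_\otimes\m_0\e_0\|+\|(\wh\bP_\otimes-\bP_\otimes)\m_0\e_0\|+\|(\wh\G_0-\G_0)\f_t\|\big\}.
\]
The first term is $O_P(1)$. The second is $O_P(\zeta\sqrt\omega)$ by \eqref{eq:dual2}, result 2 of Lemma \ref{lem:noise} and the assumption on $d_k+\dmk$. So all three are $O_P(\sqrt{L/T})$. Since $\bP_\otimes\wh\G_0=\A_\otimes$, the smallest singular value of $\wh\G_0$ is at least $c\sqrt{g_w}$. Hence $\|\check\ba_0-\ba_0\|^2=O_P(L/(Tg_w))$. Result 1 follows from multilinearity, as $\|\ba_k\|=O_P(1)$ and $g_w\leq\omega$.

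\emph{Result 2.} Now $\zeta^2=\rho$ and $n_k\asymp T\dmk$ for $k\geq1$. Put $n_0=d$. For all $k\geq0$ we have $\G_k'\m_k\G_k\succcurlyeq cn_k\I$ and $\|\wh\G_k-\G_k\|_F=O_P(\zeta\sqrt{n_k})$. The second term in the braces of \eqref{eq:refit} is $o_P(\zeta n_k)$. For $k\geq1$ this is \eqref{eq:cross}. For $k=0$ the same argument applies to $d_1\times d_{\text{-}1}$ matrices, since $d_1+d_{\text{-}1}=o(d)$.

For the third term, \eqref{eq:gauge} gives $\|\wh\F^\dagger-\F^\dagger\|=O_P(\zeta/\sqrt T)$, so that
\[
(\wh\G_0-\G_0)'=\F^\dagger\Delta_{(0)}(\I-\bP_\otimes)+O_P(\zeta^2\sqrt d).
\]
Combine this with the first identity in \eqref{eq:gauge}. For every $k\geq0$, each entry of $\wh\G_k'\m_k(\wh\G_k-\G_k)$ then equals $\langle\cG,\Delta\rangle+O_P(\zeta^2n_k)$, where the array $\cG$ is determined by $\F$ and $\|\cG\|_F=O_P(n_k/\sqrt{Td})$. By Theorem \ref{thm:iter} and \eqref{eq:star},
\[
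\langle\cG,\Delta\rangle=\langle\cG,\Delta^*\rangle+o_P(\|\cG\|_F\sqrt N)=o_P(\|\cG\|_F\sqrt N)=o_P(\zeta n_k).
\]
Thus $\check\ba_k-\ba_k=(\G_k'\m_k\G_k)^{-1}\G_k'\m_k\e_k+o_P(\zeta)$. The gradient of $\ba_0'(\ba_K\otimes\cdots\otimes\ba_1)$ with respect to $\ba_k$ is $\bm\gamma_k$, and the terms of higher order are $O_P(\zeta^2)$. This proves the expansion.

Given $\F$, the variable $\xi$ is a linear form in the entries of $\cE$. The coefficients from slice $0$ are uniformly $O_P(1/d)$. Those from slice $k\geq1$ are uniformly $O_P(T^{1/4}/n_k)$, because $\max_s\|\f_s\|=O_P(T^{1/4})$. The largest coefficient is therefore $o_P(\zeta)$. The filters in (E2) are absolutely summable and $\|\A_{e,k}\|_1=O(1)$. So $\xi$ is also a linear form in the independent innovations, with coefficients $w_j$ satisfying $\max_j|w_j|=o_P(\zeta)$ and $\sum_jw_j^2=\sigma^2$. If $\rho/\sigma^2=O_P(1)$, then $\sum_jw_j^4/\sigma^4=o_P(1)$. Lyapunov's central limit theorem, applied conditionally on $\F$, gives $\xi/\sigma\xrightarrow{\mathcal D}\mathcal N(0,1)$. The remainder is $o_P(\sigma)$, which completes the proof.
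\end{proof}

\end{document}
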